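\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Nc}{\mathcal{N}}

\begin{document}

\title{Linear quotients of powers of edge ideals: a local obstruction to efficient orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I = I(G)$ be the edge ideal of a graph $G$. Erey, Faridi, H\`a, Hibi, Kara and Morey conjectured that any linear quotients order of a power $I^q$ gives rise, by their efficient ordering, to linear quotients orders of all higher powers. We disprove this conjecture for every pair of exponents $s > q \ge 1$. We further show that if $G$ is gap-free and $\reg I \ge 6$, then no efficient ordering of $I^s$, for $s \ge q+2$, built from an admissible order of the edges has linear quotients, however the generators of $I^q$ are ordered. Both results come from one configuration on six vertices.
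\end{abstract}

\maketitle

\section{Introduction}

Deciding which powers of an ideal have linear resolutions is a basic problem in commutative algebra, and edge ideals of graphs have long been its main testing ground. Herzog, Hibi and Zheng \cite{HHZ} showed that if an edge ideal $I(G)$ has a linear resolution then so do all its powers. Nevo and Peeva \cite{NP} conjectured that all large powers of $I(G)$ have linear resolutions as soon as $G$ is gap-free. Their conjecture was proved recently; see H\`a \cite{Ha} and Dupont Garc\'ia \cite{Du}, and also the formula for $\reg I(G)^s$ in \cite{DM}. In fact, large powers of the edge ideal of a gap-free graph have the stronger property of linear quotients \cite{LQ}.

Much less is known about how linear quotients pass from one power to the next. Erey, Faridi, H\`a, Hibi, Kara and Morey made two conjectures on this question \cite[Conjectures 1.2 and 4.1]{EFHHKM}. The first is the following.

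\medskip
\noindent{\bf Conjecture A.} If $I(G)^q$ has linear quotients, then $I(G)^s$ has linear quotients for all $s \ge q$.
\medskip

The second names the orders that should establish the first. Let $u_1, \dots, u_r$ be a linear quotients order of $I(G)^q$, and number the edges $e_1, \dots, e_m$ of $G$ according to the positions of the pure powers $e_j^q$ in this list. The \emph{efficient ordering} of the generators of $I(G)^{q+1}$ is obtained from
$$u_1e_1, \dots, u_re_1,\ u_1e_2, \dots, u_re_2,\ \dots,\ u_1e_m, \dots, u_re_m$$
by keeping the first occurrence of each monomial. Iterating gives an efficient ordering for each higher power.

\medskip
\noindent{\bf Conjecture B.} The efficient ordering of $I(G)^s$ constructed from a linear quotients order of $I(G)^q$ is a linear quotients order for all $s \ge q$.
\medskip

Efficient orderings were shown to work for an order of the square of the edge ideal of the pentagon in \cite[Proposition 4.2]{EFHHKM}. The same paper treats further graphs, and reduces a modified version of Conjecture B, for $q = 2$, to the powers $I(G)^2, \dots, I(G)^7$. To our knowledge, Conjecture B has remained undecided. Our first main result settles it in the negative, for every pair of exponents.

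\medskip
\noindent{\bf Theorem \ref{thm.ferrers}.} Let $G$ be a Ferrers graph with at least three distinct row lengths, and let $q \ge 1$. Then $I(G)^q$ has a linear quotients order such that, for every $s > q$, the efficient ordering of $I(G)^s$ constructed from it is not a linear quotients order.
\medskip

The smallest of these graphs has six vertices and six edges. All powers of their edge ideals have linear quotients, so one may hope to rescue the method by choosing the initial order, and the order of the edges, with more care. A natural choice is to list all edges at one vertex, then the remaining edges at a second vertex, and so on. Such orders of the edges are \emph{admissible} (Definition \ref{def.admissible}). Our second main result shows that, for graphs of large regularity, every admissible order fails.

\medskip
\noindent{\bf Theorem \ref{thm.regularity}.} Let $G$ be a gap-free graph with $\reg I(G) \ge 6$, and let $q \ge 1$. Take any order of the generators of $I(G)^q$ and any admissible order of the edges of $G$. Then, for every $s \ge q+2$, the resulting efficient ordering of $I(G)^s$ is not a linear quotients order.
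\medskip

The same conclusion holds for a gap-free graph of regularity $4$ (Example \ref{ex.icosahedra}). The proof of Theorem \ref{thm.regularity} turns the global hypothesis on the regularity into local information on the graphs $G - N_G[v]$, and uses this information to locate six vertices on which the ordering breaks down.

We do not settle Conjecture A, and none of our examples is claimed to contradict it. We also leave open whether the admissibility hypothesis can be removed from Theorem \ref{thm.regularity}.

The paper is organized as follows. Section \ref{sec.prelim} fixes notation and recalls the results that we use. Section \ref{sec.obstruction} describes the obstruction on six vertices. In Section \ref{sec.ferrers}, we realize it in Ferrers graphs and prove Theorem \ref{thm.ferrers}. In Section \ref{sec.regularity}, we show that it is unavoidable in gap-free graphs of large regularity and prove Theorem \ref{thm.regularity}.

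\section{Preliminaries} \label{sec.prelim}

This section gathers the terminology used later. We refer to \cite{HH} for background on monomial ideals.

\medskip
\noindent{\bf Graph Theory.} All graphs are finite and simple. For $W \subseteq V(G)$, we write $G_W$ for the induced subgraph on $W$, and $G - W$ for the induced subgraph on $V(G) \setminus W$. The set of neighbors of a vertex $v$ is $N_G(v)$, and $N_G[v] = N_G(v) \cup \{v\}$. A set of vertices is \emph{independent} if it contains no edge.

A graph $G$ is \emph{gap-free} if any two disjoint edges are joined by a third edge. Equivalently, $V(G) \setminus (N_G(v) \cup N_G(w))$ is independent for every edge $vw$. Induced subgraphs of gap-free graphs are gap-free.

All orders in this paper are total orders, and $a \prec b$ means that $a$ comes before $b$. The following notion goes back to \cite[Section 6]{EFHHKM}.

\begin{definition} \label{def.admissible}
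An order of $E(G)$ is \emph{admissible} if, whenever $e \prec e'$ are disjoint edges, there is an endpoint $v$ of $e$ such that all edges at $v$ come before $e'$.
\end{definition}

An admissible order restricts to an admissible order on every induced subgraph. An order is admissible if it lists the edges \emph{star by star}: first all edges at a vertex $v_1$, then the remaining edges at a vertex $v_2$, and so on.

\medskip
\noindent{\bf Commutative Algebra.} Let $S$ be the polynomial ring over a field $K$ whose variables are the vertices of $G$. We identify an edge $vw$ with the monomial $vw$. The \emph{edge ideal} $I(G) \subseteq S$ is generated by the edges of $G$. By \emph{generators} of $I(G)^s$ we mean its minimal monomial generators, that is, the products of $s$ edges. A \emph{factorization} of a generator is an expression of it as such a product. The regularity of a graded $S$-module $M$ is $\reg M = \max\{j - i \mid \Tor_i^S(M,K)_j \neq 0\}$.

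For monomials $u$ and $v$, set $v : u = v/\gcd(u,v)$.

\begin{definition}
An order of the generators of $I(G)^s$ is a \emph{linear quotients order} if, for any generators $v \prec u$, there is a generator $u' \prec u$ such that $u' : u$ is a variable dividing $v : u$.
\end{definition}

It is convenient to allow the order of the edges in an efficient ordering to be chosen freely.

\begin{definition} \label{def.efficient}
Fix $q \ge 1$, an order $\Nc^{(q)}$ of the generators of $I(G)^q$, and an order of $E(G)$. For a generator $u$ of a power of $I(G)$, let $f(u)$ be the earliest edge that occurs in some factorization of $u$. For $s > q$, the \emph{efficient ordering} $\Nc^{(s)}$ of the generators of $I(G)^s$ is defined recursively by letting $v \prec u$ if either
\begin{enumerate}
\item $f(v) \prec f(u)$; or
\item $f(v) = f(u) = e$, and $v/e \prec u/e$ in $\Nc^{(s-1)}$.
\end{enumerate}
\end{definition}

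When the edges are ordered as their $q$-th powers appear in $\Nc^{(q)}$, this is exactly the ordering in Conjecture B. Indeed, $e^s$ has only one factorization, so the pure powers appear in the same order in every $\Nc^{(s)}$.

\medskip
\noindent{\bf Auxiliary Results.} We need the following standard consequence of the short exact sequence given by multiplication by a variable (see, for example, \cite{DHS}).

\begin{lemma} \label{lem.exact}
For any vertex $v$ of a graph $G$, we have
$$\reg S/I(G) \le \max\{\reg S/I(G - N_G[v]) + 1,\ \reg S/I(G - \{v\})\}.$$
\end{lemma}

The next two results are used only in Corollary \ref{cor.exist}.

\begin{theorem}[\cite{JS, CKV}] \label{thm.unbounded}
In characteristic zero, there are gap-free graphs whose edge ideals have arbitrarily large regularity.
\end{theorem}

\begin{theorem}[\cite{LQ}] \label{thm.eventual}
If $G$ is gap-free, then $I(G)^s$ has linear quotients for all sufficiently large $s$.
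\end{theorem}

\section{A Local Obstruction for Efficient Orderings} \label{sec.obstruction}

In this section, we isolate a configuration that prevents efficient orderings from having linear quotients. It involves only the order of the edges.

\begin{definition} \label{def.obstruction}
Fix an order of $E(G)$. Let $x, x', y, y', z, z'$ be distinct vertices, and let $F$ be the subgraph they induce. We say that these vertices form an \emph{obstruction} if:
\begin{enumerate}
\item $xy$, $xx'$, $yy'$ and $zz'$ are edges, and all neighbors of $x'$ and of $y'$ in $F$ lie in $\{x,y\}$;
\item $xy$ is the first edge of $F$ and $xx'$ is the second; and
\item $yy'$ is the first edge of $F - \{x,x'\}$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem.obstruction}
In the setting of Definition \ref{def.efficient}, suppose that $x, x', y, y', z, z'$ form an obstruction.
\begin{enumerate}
\item For every $s \ge q+2$, the ordering $\Nc^{(s)}$ is not a linear quotients order.
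\item The same is true for $s = q+1$, provided that in $\Nc^{(q)}$ the monomial $yy'(zz')^{q-1}$ comes before each of $yz(zz')^{q-1}$ and $yz'(zz')^{q-1}$ that is a generator of $I(G)^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements together. Consider the generators
$$u = (xx')(yy')(zz')^{s-2} \quad \text{and} \quad v = (xy)(zz')^{s-1}$$
of $I(G)^s$. All monomials in this proof are supported on $V(F)$, so their factorizations use only edges of $F$.

Observe first that if a generator is divisible by $x'$ or $y'$, and has degree at most one in each of $x$ and $y$, then $xy$ occurs in none of its factorizations. This is because $x'$ and $y'$ can only be paired with $x$ or $y$. In particular, $f(u) = xx'$. Since $f(v) = xy$, we have $v \prec u$. Also, $v : u = zz'$.

It thus suffices to show that there is no generator $u' \prec u$ with $u' : u \in \{z,z'\}$. The hypotheses are symmetric in $z$ and $z'$, so let $u'$ be a generator with $u' : u = z$. Then $u' = uz/p$ for a variable $p \neq z$ dividing $u$. We examine the possibilities for $p$.

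If $p \in \{x,y\}$, then $x'$ and $y'$ cannot both be paired in a factorization of $u'$, which is impossible.

If $p = z'$, then $s \ge 3$. In a factorization of $u'$, the variables $x'$ and $y'$ use up $x$ and $y$. The remaining factor $z^{s-1}(z')^{s-3}$ is not a product of edges, so this case is impossible too.

If $p = x'$, then $xx'$ does not divide $u'$. Since $y'$ divides $u'$, the edge $xy$ occurs in no factorization of $u'$. Hence $xx' \prec f(u')$, and so $u \prec u'$.

Finally, suppose that $p = y'$. Since $x'$ divides $u'$, we again have $f(u') \neq xy$. If $f(u') \neq xx'$, then $u \prec u'$. Otherwise, $u$ and $u'$ are ordered in the same way as
$$yy'(zz')^{s-2} \quad \text{and} \quad yz(zz')^{s-2}$$
are ordered in $\Nc^{(s-1)}$. If $s - 1 = q$, then the former comes first by assumption. Suppose that $s - 1 > q$. Both monomials are supported on $F - \{x,x'\}$, whose first edge $yy'$ occurs in a factorization of the former and does not divide the latter. So the former comes first again. In either case $u \prec u'$, and the lemma is proved.
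\end{proof}

\section{Efficient Orderings for Ferrers Graphs} \label{sec.ferrers}

To disprove Conjecture B, we need linear quotients orders of $I(G)^q$ whose pure powers appear in a prescribed order. Reverse lexicographic orders on factorizations serve this purpose. Orders of this kind were used by Basser, Diethorn, Miranda and Stinson-Maas \cite{BDMS}; we include a short proof for the bipartite case that we need.

Let $e_1, \dots, e_m$ be the edges of $G$. For a generator $u$ of $I(G)^q$, let $a(u)$ be the lexicographically smallest vector $(a_m, a_{m-1}, \dots, a_1)$ such that $u = e_1^{a_1} \cdots e_m^{a_m}$. The \emph{reverse lexicographic order} lists the generators by increasing $a(u)$. The pure powers appear in it in the order $e_1^q, \dots, e_m^q$.

\begin{lemma} \label{lem.revlex}
Let $G$ be a bipartite graph, and suppose that $e_1, \dots, e_m$ is a linear quotients order of $I(G)$. Then, for every $q \ge 0$, the reverse lexicographic order is a linear quotients order of $I(G)^q$.
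\end{lemma}

\begin{proof}
We use induction on $m$. The cases $m = 1$ and $q = 0$ are trivial. Let $e = e_m = cd$ and $J = (e_1, \dots, e_{m-1})$, and let $P$ be the set of variables generating $J : e$. Then $c, d \notin P$, every edge of $J$ has an endpoint in $P$, and every $p \in P$ is joined to $c$ or to $d$ by an edge of $J$.

Consider generators $v \prec u$ of $I(G)^q$. Write $u = e^k u_0$ and $v = e^l v_0$, where $u_0$ and $v_0$ are generators of $J^{q-k}$ and $J^{q-l}$, and $k$ and $l$ are as small as possible. Then $l \le k$.

Suppose that $l = k$. Then $v_0 \prec u_0$. By induction, there is a generator $u_1 \prec u_0$ of $J^{q-k}$ such that $u_1 : u_0$ is a variable dividing $v_0 : u_0 = v : u$. The generator $u' = e^k u_1$ comes before $u$, and $u' : u = u_1 : u_0$, as required.

Suppose that $l < k$. We claim that no edge $pp'$ in a factorization of $u_0$ into edges of $J$ has both endpoints in $P$. Otherwise, since $G$ is bipartite, we may assume that $pc$ and $p'd$ are edges of $J$. The equality $e \cdot pp' = (pc)(p'd)$ then contradicts the minimality of $k$. Thus, the total degree of $u$ in the variables of $P$ is $q - k$, while that of $v$ is at least $q - l > q - k$. It follows that some $p \in P$ divides $v : u$. We may assume that $pc$ is an edge of $J$. Then $u' = e^{k-1}(pc)u_0$ comes before $u$, and $u' : u = p$.
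\end{proof}

Let $n = \ell_1 \ge \dots \ge \ell_t \ge 1$ be integers. The \emph{Ferrers graph} with row lengths $\ell_1, \dots, \ell_t$ has vertices $r_1, \dots, r_t, c_1, \dots, c_n$ and edges $r_ic_j$ for $j \le \ell_i$. We can now prove our first main result.

\begin{theorem} \label{thm.ferrers}
Let $G$ be a Ferrers graph with at least three distinct row lengths, and let $q \ge 1$. Then $I(G)^q$ has a linear quotients order such that, for every $s > q$, the efficient ordering of $I(G)^s$ constructed from it is not a linear quotients order.
\end{theorem}

\begin{proof}
Choose indices $g$ and $h$ with $\ell_1 > \ell_g > \ell_h$, and set
$$x = r_1, \quad x' = c_n, \quad y = c_1, \quad y' = r_h, \quad z = r_g, \quad z' = c_{\ell_g}.$$
These vertices are distinct, and the edges among them are $xy, xx', xz', yy', yz$ and $zz'$.

Order the edges of $G$ as follows. List first the edges at $x$, beginning with $xy, xx'$. Next list the remaining edges at $y$, beginning with $yy'$. Then list the remaining edges at $r_2$, at $r_3$, and so on. By construction, the six vertices above form an obstruction.

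We check that this is a linear quotients order of $I(G)$. For an edge $xc_j$, the colon of the ideal of earlier edges by $xc_j$ is generated by the variables $c_l$ with $xc_l \prec xc_j$. For an edge $r_iy$ with $i > 1$, the colon is generated by the variables $r_k$ with $r_ky \prec r_iy$; these include $x$. For an edge $r_ic_j$ with $i, j > 1$, the colon contains $r_1, \dots, r_{i-1}$ and every $c_l$ with $r_ic_l \prec r_ic_j$; the latter include $y$. Every earlier edge is divisible by one of these variables, so they generate the colon.

Let $\Nc^{(q)}$ be the corresponding reverse lexicographic order of $I(G)^q$. It is a linear quotients order by Lemma \ref{lem.revlex}, and its pure powers induce the chosen order of the edges. Lemma \ref{lem.obstruction}(1) gives the assertion for $s \ge q+2$.

It remains to verify the hypothesis of Lemma \ref{lem.obstruction}(2). The monomial $yz'(zz')^{q-1}$ is not a generator, as its degrees in the two sides of the bipartition differ. The vertices $y', y, z, z'$ induce a path, so each of $yy'(zz')^{q-1}$ and $yz(zz')^{q-1}$ has a unique factorization. Since $yy' \prec yz$, the former comes first in $\Nc^{(q)}$. This gives the assertion for $s = q+1$.
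\end{proof}

\begin{example}
Let $G$ be the Ferrers graph with row lengths $3, 2, 1$, and let $q = 1$. In the notation above, $I(G)$ has the linear quotients order
$$xy \prec xx' \prec xz' \prec yy' \prec yz \prec zz'.$$
In the efficient ordering of $I(G)^2$, the generators before $u = (xx')(yy')$ are the six generators of $xy \cdot I(G)$, followed by $(xx')^2$ and $(xx')(xz')$. The colon of the ideal they generate by $u$ is $(x, y, zz')$.
\end{example}

\section{Efficient Orderings for Gap-free Graphs of Large Regularity} \label{sec.regularity}

In this section, we show that every admissible order on a gap-free graph of large regularity contains an obstruction. We use the following recursive invariant. It is a variant of the theta-number of B{\i}y{\i}ko\u{g}lu and Civan \cite{BC}. Numerical functions that drop upon deleting a closed neighborhood were also used to bound regularity in \cite{BBH}.

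\begin{definition}
Set $\lambda(G) = 0$ if $G$ has no edges. Otherwise, set
$$\lambda(G) = 1 + \max_F \min_{v \in V(F)} \lambda(F - N_F[v]),$$
where $F$ runs over the induced subgraphs of $G$ with at least one vertex. We call $G$ \emph{$k$-critical} if $\lambda(G) \ge k$ and $\lambda(F) < k$ for every proper induced subgraph $F$ of $G$.
\end{definition}

The invariant $\lambda$ does not increase on passing to an induced subgraph. For $d \ge 1$, we have $\lambda(G) \le d$ if and only if every nonempty induced subgraph $F$ has a vertex $v$ with $\lambda(F - N_F[v]) \le d-1$. Any graph with $\lambda(G) \ge k$ has a $k$-critical induced subgraph.

\begin{lemma} \label{lem.basic}
Let $G$ be a graph.
\begin{enumerate}
\item We have $\reg S/I(G) \le \lambda(G)$.
\item If $G$ is $k$-critical, with $k \ge 2$, then $G$ has no isolated vertices, and $\lambda(G - N_G[v]) \ge k-1$ for every vertex $v$.
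\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if $G$ has no edges. Otherwise, choose $v$ with $\lambda(G - N_G[v]) \le \lambda(G) - 1$, and apply Lemma \ref{lem.exact} and induction on the number of vertices.

(2) Since $\lambda(G) \ge k$, there is a nonempty induced subgraph $F$ with $\lambda(F - N_F[v]) \ge k-1$ for all $v \in V(F)$. Then $F$ has an edge and $\lambda(F) \ge k$, so $F = G$.

It remains to show that deleting an isolated vertex $w$ from a graph $H$ does not change $\lambda$. We use induction on the number of vertices, and may assume that $d = \lambda(H - \{w\}) \ge 1$. Let $F$ be an induced subgraph of $H$ containing $w$. If $w$ is its only vertex, then $\lambda(F - N_F[w]) = 0$. Otherwise, $F' = F - \{w\}$ has a vertex $v$ with $\lambda(F' - N_{F'}[v]) \le d-1$, and then $\lambda(F - N_F[v]) \le d-1$ by induction. Hence $\lambda(H) \le d$.
\end{proof}

The next two lemmas are where gap-freeness is used. The second says that, in a critical gap-free graph, passing to the neighborhood of a vertex also lowers $\lambda$ by at most one.

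\begin{lemma} \label{lem.independent}
Let $G$ be a gap-free graph and let $A$ be an independent set in $G$. Then
$$\lambda(G) \le \lambda(G - A) + 1.$$
\end{lemma}

\begin{proof}
We use induction on $d = \lambda(G - A)$. Let $F$ be a nonempty induced subgraph of $G$. We must find $v \in V(F)$ with $\lambda(F - N_F[v]) \le d$. Set $B = V(F) \setminus A$. If $B$ is empty, then $F$ has no edges and any vertex will do. Assume that $B$ is not empty.

Suppose that $d = 0$, so that $B$ is independent. The sets $N_F(v) \subseteq A$, for $v \in B$, are totally ordered by inclusion, since two incomparable ones would give two disjoint edges not joined by a third. Choose $v \in B$ with the largest neighborhood. Every edge of $F$ has an endpoint in $N_F(v)$, so $\lambda(F - N_F[v]) = 0$.

Suppose that $d \ge 1$. Choose $v \in B$ such that the subgraph induced on $B \setminus N_F[v]$ has $\lambda \le d-1$. This subgraph is obtained from $F - N_F[v]$ by deleting an independent set. By induction, $\lambda(F - N_F[v]) \le d$.
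\end{proof}

\begin{lemma} \label{lem.neighborhood}
Let $G$ be a $k$-critical gap-free graph, with $k \ge 3$. Then $\lambda(G_{N_G(w)}) \ge k-1$ for every vertex $w$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.basic}(2), $N_G(w)$ is not empty. Suppose that $\lambda(G_{N_G(w)}) \le k-2$. Then there is a vertex $v \in N_G(w)$ such that the subgraph induced on $N_G(w) \setminus N_G[v]$ has $\lambda \le k-3$. The other vertices of $G - N_G[v]$ form the set $V(G) \setminus (N_G(v) \cup N_G(w))$. This set is independent, because $vw$ is an edge and $G$ is gap-free. Lemma \ref{lem.independent} now gives $\lambda(G - N_G[v]) \le k-2$, contradicting Lemma \ref{lem.basic}(2).
\end{proof}

We turn to the order of the edges.

\begin{lemma} \label{lem.star}
Let $G$ be a nonempty graph in which every vertex has degree at least $3$, and fix an admissible order of $E(G)$. Then there is a vertex $x$ such that the edges at $x$ come before all other edges.
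\end{lemma}

\begin{proof}
For each vertex, consider the last edge containing it. Choose $x$ for which this edge, say $e_x$, is as early as possible. Two edges $e \prec e' \preceq e_x$ cannot be disjoint, since otherwise the last edge at some endpoint of $e$ would come before $e_x$. Thus every edge $e \preceq e_x$ meets all edges at $x$. There are at least three of these, so $e$ contains $x$.
\end{proof}

\begin{lemma} \label{lem.find}
Fix an admissible order of $E(G)$. Let $xy$ be an edge, and let $W \subseteq N_G(x) \cap N_G(y)$ satisfy $\lambda(G_W) \ge 3$. Suppose that, in the subgraph induced on $W \cup \{x,y\}$, the edges at $x$ come before all other edges and $xy$ is the first of them. Then $G$ contains an obstruction.
\end{lemma}

\begin{proof}
Let $H$ be a $3$-critical induced subgraph of $G_W$. Choose $x' \in V(H)$ with $xx'$ as early as possible. By Lemma \ref{lem.basic}(2), the graph $H - N_H[x']$ has a $2$-critical induced subgraph $H'$. Choose $y' \in V(H')$ with $yy'$ as early as possible. By Lemma \ref{lem.basic}(2) again, $H' - N_{H'}[y']$ has an edge $zz'$.

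The vertices $x, x', y, y', z, z'$ are distinct and satisfy condition (1) of Definition \ref{def.obstruction}. Condition (2) follows from the hypothesis and the choice of $x'$, since $y', z, z' \in V(H)$.

The edges among $y, y', z, z'$ are $yy', yz, yz'$ and $zz'$. By the choice of $y'$, the edge $yy'$ comes before $yz$ and $yz'$. If $zz' \prec yy'$, then admissibility would give $yz \prec yy'$ or $yz' \prec yy'$, a contradiction. Hence condition (3) holds as well.
\end{proof}

Our second main result now follows.

\begin{theorem} \label{thm.regularity}
Let $G$ be a gap-free graph with $\reg I(G) \ge 6$, and let $q \ge 1$. Take any order of the generators of $I(G)^q$ and any admissible order of the edges of $G$. Then, for every $s \ge q+2$, the resulting efficient ordering of $I(G)^s$ is not a linear quotients order.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.obstruction}(1), it suffices to find an obstruction.

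Lemma \ref{lem.basic}(1) gives $\lambda(G) \ge 5$, so $G$ has a $5$-critical induced subgraph $G_1$. By Lemma \ref{lem.neighborhood}, the neighborhood of each vertex of $G_1$ induces a subgraph with $\lambda \ge 4$. In particular, every vertex of $G_1$ has degree at least $3$. By Lemma \ref{lem.star}, there is a vertex $x$ of $G_1$ whose edges come first among the edges of $G_1$.

Let $G_2$ be a $4$-critical induced subgraph of $G_1$ with $V(G_2) \subseteq N_{G_1}(x)$. Choose $y \in V(G_2)$ with $xy$ as early as possible, and set $W = N_{G_2}(y)$. Then $W \subseteq N_G(x) \cap N_G(y)$, and $\lambda(G_W) \ge 3$ by Lemma \ref{lem.neighborhood}. The choices of $x$ and $y$ give the remaining hypothesis of Lemma \ref{lem.find}, which supplies an obstruction.
\end{proof}

The failure in Theorem \ref{thm.regularity} is due to the ordering, and not to the ideals being ordered.

\begin{corollary} \label{cor.exist}
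There are infinitely many graphs $G$ such that $I(G)^s$ has linear quotients for all large $s$, but, for all $q \ge 1$ and $s \ge q+2$, no efficient ordering of $I(G)^s$ built from an order of $I(G)^q$ and an admissible order of $E(G)$ is a linear quotients order.
\end{corollary}

\begin{proof}
Linear quotients do not depend on the field, so we may work in characteristic zero. The statement then follows from Theorems \ref{thm.unbounded}, \ref{thm.eventual} and \ref{thm.regularity}.
\end{proof}

We close with an explicit graph, of smaller regularity, for which the conclusion of Theorem \ref{thm.regularity} holds.

\begin{example} \label{ex.icosahedra}
Let $G_0$ be the complement of the graph of the icosahedron, an example that goes back to \cite{NP}. Let $G$ be obtained from three disjoint copies of $G_0$ by joining every two vertices that lie in different copies. The complement of $G$ has no induced $4$-cycle, so $G$ is gap-free. The independence complex of $G_0$ is a $2$-sphere, and that of $G$ is a disjoint union of three $2$-spheres. By Hochster's formula, $\reg I(G_0) = \reg I(G) = 4$. In particular, $\lambda(G_0) \ge 3$ by Lemma \ref{lem.basic}(1).

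Fix any admissible order of $E(G)$. By Lemma \ref{lem.star}, the edges at some vertex $x$ come first. Let $xy$ be the first of them, and let $W$ be the vertex set of a copy of $G_0$ containing neither $x$ nor $y$. Lemma \ref{lem.find} gives an obstruction. Hence, by Lemma \ref{lem.obstruction}(1), $\Nc^{(s)}$ is not a linear quotients order for any choice of $q$, $\Nc^{(q)}$ and $s \ge q+2$.
\end{example}

\end{document}
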